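# The residue exact sequence for analytic adjoint ideals, from Taylor series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of T. O. M. Chan on analytic adjoint ideal sheaves: the product formula, the residue exact sequence and the local $L^2$ extension estimate. It uses Parseval's identity, the Cauchy–Schwarz inequality and the volume of a simplex. As a complement, we show that on small polydiscs the estimate holds with the optimal constant $1$.

## 1. The theorem

### Setting

Let $X$ be a complex manifold of dimension $n$, let $e^{-\varphi_L}$ be a singular metric on a line bundle, and let $\psi\le -1$ be a function on $X$. Put $\Phi=\varphi_L+\psi$. The simple normal crossing (snc) assumption of [C] says that every point is the centre of coordinates in which

$$
\psi=\sum_j\nu_j\log|z_j|^2+\alpha,\qquad \Phi=\sum_j c_j\log|z_j|^2+\beta, \tag{1}
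$$

with $\alpha,\beta$ smooth and $\nu_j\ge0$. In [C] also $c_j\ge 0$; we allow any real $c_j$.

Assume that the multiplier ideal $\mathcal I(\varphi_L+m\psi)$ is the same for all $m\in[m_0,1)$, and call it $\mathcal I_-$. Let $S$ be the subspace defined by the annihilator of $\mathcal I_-/\mathcal I(\Phi)$.

For an integer $\sigma\ge0$ and $\varepsilon>0$, put

$$
h(v)=\frac1{v^{\sigma}(\log ev)^{1+\varepsilon}}\quad(v\ge1),\qquad
\mathfrak F_{V,f}(\varepsilon)=\varepsilon\int_V|f|^2e^{-\Phi}h(|\psi|)\,d\lambda ,
$$

where $d\lambda$ is Lebesgue measure. The *adjoint ideal* $\mathcal J_\sigma$ consists of the holomorphic germs $f$ such that, on some neighbourhood $V$, $\mathfrak F_{V,f}(\varepsilon)<\infty$ for all $\varepsilon>0$.

### Local notation

For a set $p$ of indices, write $z_p=\prod_{j\in p}z_j$ and $\nu_p=\prod_{j\in p}\nu_j$. Let $S_p=\{z_j=0 \text{ for all } j\in p\}$, and let $\mathrm{pr}_p$ be the coordinate projection onto $S_p$. With $\lfloor c\rfloor_+=\max(\lfloor c\rfloor,0)$, set

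$$
B=\{j:\nu_j>0,\ c_j\in\mathbb Z_{\ge1}\},\qquad
s_0=\prod_{j\in B}z_j^{c_j-1},\qquad
M=\prod_{j\notin B}z_j^{\lfloor c_j\rfloor_+},\qquad z^d=s_0M .
$$

The multiplier ideal of $\sum b_j\log|z_j|^2+O(1)$ is generated by $\prod z_j^{\lfloor b_j\rfloor_+}$. Indeed, monomials are orthogonal for the weight $\prod|z_j|^{-2b_j}$, and $\int_0^1r^{2a-2b+1}dr<\infty$ exactly when $a+1>b$. Applying this to $\Phi$, and to $\Phi-\delta\psi$ for small $\delta>0$, gives

$$
\mathcal I_-=(z^d),\qquad \mathcal I(\Phi)=(z^dz_B),\qquad S=\{z_B=0\}. \tag{2}
$$

So $S$ is a reduced snc divisor, with canonical section $s=z_B$. The local equations $s_0$ define a divisor $S_0$ supported on $S$. Put

$$
\varphi=\Phi-\log|s_0s|^2=\sum_{j\notin B}c_j\log|z_j|^2+\beta .
$$

The *$\sigma$-lc centres* are the irreducible components $Z$ of the $\sigma$-fold intersections of components of $S$. Locally they are the $S_p$ with $p\subset B$ and $|p|=\sigma$. Let $\mathrm{lc}^\sigma$ be their union, $I_{\mathrm{lc}^\sigma}$ its reduced ideal, and $\sigma_{\rm mlc}$ the largest codimension of a centre. From now on, $p$ and $q$ denote subsets of $B$.

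Let $D_Z$ be the divisor cut on $Z$ by the components of $S$ not containing $Z$. The *residue sheaf* is the sum over the $\sigma$-lc centres

$$
\mathcal R_\sigma=\bigoplus_Z S_0^{-1}|_Z\otimes\mathcal O_Z(-D_Z)\otimes\mathcal I(\varphi|_Z).
$$

Locally $\mathcal I(\varphi|_{S_p})=(M)$. A section of $\mathcal R_\sigma$ is therefore a family $(z_{B\setminus p}\,g_p)_{|p|=\sigma}$ with $g_p\in M\mathcal O_{S_p}$. We record it as $g=(g_p)$ and, for $\sigma\ge1$, set

$$
\|g\|_V^2=\sum_{|p|=\sigma}\frac{\pi^\sigma}{(\sigma-1)!\,\nu_p}\int_{S_p\cap V}|g_p|^2e^{-\varphi}\,d\lambda .
$$

A *chart* is a polydisc $V=\{|z_j|<r_j\}$ such that (1) holds near $\overline V$. On a chart put

$$
t_j=\log\frac{r_j^2}{|z_j|^2},\qquad u=1+\sum_{j=1}^n\nu_jt_j,\qquad u_p=1+\sum_{j\in p}\nu_jt_j .
$$

Then $|\psi|-u$ is bounded. Call $V$ *admissible* if $|\psi|\ge u$. This holds when all $r_j\le1$ and $\alpha\le-1$, as is required of the admissible sets in [C, §4.1]. It also holds whenever the radii are small enough: use $\psi\le-1$ if all $\nu_j$ vanish, and the boundedness of $\alpha$ otherwise.

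### Statement

**Theorem 1** (Chan [C, Theorem 1.2.3]).

1. *For all $\sigma\ge0$, $\ \mathcal J_\sigma=\mathcal I(\varphi_L+m_0\psi)\cdot I_{\mathrm{lc}^{\sigma+1}}$. Hence*
$$\mathcal I(\varphi_L+\psi)=\mathcal J_0\subset\mathcal J_1\subset\dots\subset\mathcal J_{\sigma_{\rm mlc}}=\mathcal I(\varphi_L+m_0\psi).$$

2. *For $\sigma\ge1$, the map $\operatorname{Res}f=\big((f/s_0)|_Z\big)_Z$ gives an exact sequence*
$$0\to\mathcal J_{\sigma-1}\to\mathcal J_\sigma\xrightarrow{\operatorname{Res}}\mathcal R_\sigma\to0 .$$
*The sheaf $\mathcal R_\sigma$ is coherent with support $\mathrm{lc}^\sigma$, and*
$$K_X\otimes\mathcal R_\sigma\cong\bigoplus_ZK_Z\otimes(S_0^{-1}\otimes S^{-1})|_Z\otimes\mathcal I(\varphi|_Z).$$

3. *Let $\sigma\ge 1$, let $V$ be admissible, and let $A_p$ be constants with $\varphi\circ\mathrm{pr}_p\le\varphi+A_p$ on $V$. Every $g\in\mathcal R_\sigma(\overline V)$ is the residue of some $f\in\mathcal J_\sigma(\overline V)$ with*
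$$\mathfrak F_{V,f}(\varepsilon)\le C\,\|g\|_V^2\quad\text{for all }\varepsilon>0,\qquad C=\sum_{|p|=\sigma}e^{A_p}.$$

One may take $A_p=\sup_V(\beta\circ\mathrm{pr}_p-\beta)$. Dependence of $C$ on the $A_p$ alone is what [C, Corollary 4.3.2] means by "mild" dependence on $\varphi$.

### Previous work, and what is new

For a smooth hypersurface, Guenancia [G] obtained an adjunction sequence for a related analytic adjoint ideal from the Ohsawa–Takegoshi–Manivel theorem. The only proof of Theorem 1 that I know of is Chan's. Later papers, including [C2], [CCM] and the 2026 paper [C3], quote the result from [C].

That proof has three stages.

- It identifies $S$ and $S_0$ using a reducedness lemma of Demailly, a unique factorisation argument, Siu's decomposition and Skoda's lemma [C, §2.3].
- It imports the divergence, convergence and limit computations of [CC, §2.2] and [C1, §§2.2–2.3], which rest on repeated integration by parts.
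- It derives the estimate from the integration-by-parts identity of [C1] and a limit of cut-off functions.

The proof in §2 needs none of these ingredients. The weight defining $\mathcal J_\sigma$ is comparable to a rotation-invariant one, so membership can be tested on monomials. Sorting the monomials of $f$ then gives the product formula, the residue, its kernel and a right inverse together. One elementary integral gives both the integrability threshold and the constant in the estimate.

Using Parseval's identity for rotation-invariant weights is a standard device; see Guenancia's proof of Howald's theorem [G, Theorem A]. The extension formula (8), and the comparisons of $\varphi$ with $\varphi\circ\mathrm{pr}_p$ and of $|\psi|$ with $u_p$, are Chan's.

The proof of Theorem 1 is complete at the end of §2. Section 3 contains complements: a proof of Chan's residue norm formula without integration by parts, the optimal constant $C=1$ on small polydiscs (which appears to be new), and the passage to non-snc data. The applications to lc centres and algebraic adjoint ideals in [C, §§5.2 and 6] are not treated here.

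## 2. Proof of Theorem 1

### One integral

In the coordinates $t_j$ and $\theta_j=\arg z_j$ we have $d\lambda(z_j)/|z_j|^2=\frac12\,dt_j\,d\theta_j$.

If $|p|=k\ge1$, the simplex $\{t\in\mathbb R_+^p:u_p\le v\}$ has volume $(v-1)^k/(k!\,\nu_p)$. Hence, for measurable $\chi\ge0$,

$$
\int_{\mathbb R_+^p}\chi(u_p)\,dt=\frac1{(k-1)!\,\nu_p}\int_1^\infty(v-1)^{k-1}\chi(v)\,dv. \tag{3}
$$

The substitution $y=\log ev$ gives

$$
\varepsilon\int_1^\infty v^{\sigma-1}h(v)\,dv=1. \tag{4}
$$

Take $\chi=h$ in (3). For $k\le\sigma$, the last integrand is at most $v^{\sigma-1}h(v)$. For $k>\sigma$, it is at least a constant times $(\log ev)^{-1-\varepsilon}$ on $[2,\infty)$. Therefore

$$
\int_{\mathbb R_+^p}h(u_p)\,dt<\infty\iff|p|\le\sigma, \tag{5}
$$

which also holds trivially for $p=\emptyset$, and

$$
\varepsilon\int_{\mathbb R_+^p}h(u_p)\,dt\le\frac1{(\sigma-1)!\,\nu_p}\qquad\text{if }|p|=\sigma\ge1. \tag{6}
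$$

### Sorting the monomials

**Lemma 2.** *Let $V$ be a chart, let $f$ be holomorphic near $\overline V$, and fix $\sigma\ge0$ and $\varepsilon>0$. The following are equivalent.*

*(a) $\mathfrak F_{V,f}(\varepsilon)<\infty$.*

*(b) Every monomial $z^a$ in the Taylor series of $f$ is divisible by $z^d$, and the set $p(a)=\{j\in B:a_j=d_j\}$ has at most $\sigma$ elements.*

*(c) We can write*
$$
f=s_0\sum_{|p|\le\sigma}z_{B\setminus p}\,g_p, \tag{7}
$$
*where each $g_p$ is holomorphic near $\overline V$, divisible by $M$, and independent of the $z_j$ with $j\in p$.*

*Proof.* The function $h$ is decreasing, and $h(Kv)\ge h(K)h(v)$ for $K,v\ge1$. The functions $|\psi|$ and $u$ are both at least $1$ and differ by a bounded amount. So, up to positive constant factors, we may replace the weight $e^{-\Phi}h(|\psi|)$ by the rotation-invariant weight $h(u)\prod|z_j|^{-2c_j}$.

First let $f=z^a$. Then (a) says that

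$$
\int_{\mathbb R_+^n}e^{-\sum\kappa_jt_j}\,h(u)\,dt<\infty,\qquad\text{where }\kappa_j=a_j+1-c_j .
$$

Suppose $a_j<d_j$ for some $j$. By the definition of $d$ and $B$, either $\kappa_j<0$ or $\kappa_j=\nu_j=0$. In both cases the integral in $t_j$ diverges, since $h$ decays at most polynomially.

Suppose instead that $a_j\ge d_j$ for all $j$, and put $p=p(a)$. Then $\kappa_j=0$ for $j\in p$ and $\kappa_j>0$ for $j\notin p$. Since $h(u)\le h(u_p)$, the integral is at most a constant times $\int_{\mathbb R_+^p}h(u_p)\,dt$. Restricting to $t_j\le1$ for $j\notin p$ gives a lower bound of the same form. By (5), it is finite exactly when $|p|\le\sigma$. So (a) and (b) are equivalent for monomials.

Now let $f=\sum f_az^a$. By Parseval's identity, its squared norm for the rotation-invariant weight is $\sum|f_a|^2\|z^a\|^2$. Thus (a) implies (b). Grouping the monomials by the value of $p(a)$ shows that (b) implies (c). Finally, (7) is a finite sum of bounded multiples of the monomials $z^dz_{B\setminus p}$ with $|p|\le\sigma$. These monomials satisfy (a), so (c) implies (a). ∎

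### Part 1

Take coordinates (1) centred at any given point. By Lemma 2, the stalk of $\mathcal J_\sigma$ there consists of the germs satisfying (b).

A power series vanishes on $S_q$ exactly when each of its monomials contains some $z_j$ with $j\in q$. So (b) says that $f/z^d$ is holomorphic and vanishes on every $S_q$ with $|q|=\sigma+1$. By (2), this is the product formula. The filtration follows, since the sets $\mathrm{lc}^\sigma$ decrease from $\mathrm{lc}^1=S$ to $\mathrm{lc}^{\sigma_{\rm mlc}+1}=\emptyset$.

### Part 2

By Part 1, $s_0$ divides every germ of $\mathcal J_\sigma$. So $\operatorname{Res}$ is a globally defined $\mathcal O_X$-linear map to $\bigoplus_ZS_0^{-1}|_Z$, and we may compute its image and kernel on stalks.

Write $f\in\mathcal J_\sigma$ as in (7), and let $|p|=\sigma$. If $|q|\le\sigma$ and $q\ne p$, then $p\not\subset q$, so $z_{B\setminus q}$ vanishes on $S_p$. Hence $(f/s_0)|_{S_p}=z_{B\setminus p}\,g_p$. In other words, *the residue picks out the terms of (7) with $|p|=\sigma$.*

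By Lemma 2, these $g_p$ are arbitrary elements of $M\mathcal O_{S_p}$, and the sums (7) without such terms form $\mathcal J_{\sigma-1}$. This proves exactness. A preimage of $g$ is

$$
f=s_0\sum_{|p|=\sigma}z_{B\setminus p}\,(g_p\circ\mathrm{pr}_p). \tag{8}
$$

The sheaf $\mathcal R_\sigma$ is a locally finite sum of line bundles on the centres, so it is coherent with support $\mathrm{lc}^\sigma$. The formula for $K_X\otimes\mathcal R_\sigma$ is the adjunction formula $K_Z\otimes\mathcal O_Z(D_Z)\cong(K_X\otimes S)|_Z$. Under this isomorphism, $\operatorname{Res}$ sends an $n$-form $f$ to the Poincaré residues of $f/(s_0s)$.

### Part 3

Take $f$ as in (8). By Lemma 2 on a slightly larger chart, $f\in\mathcal J_\sigma(\overline V)$. Put $F_p=(g_p\circ\mathrm{pr}_p)/z_p$, so that $f=s_0s\sum F_p$. By Cauchy–Schwarz,

$$
|f|^2e^{-\Phi}=\Big|\sum_pF_p\Big|^2e^{-\varphi}\le C\sum_p|F_p|^2e^{-A_p-\varphi}\le C\sum_p|F_p|^2e^{-\varphi\circ\mathrm{pr}_p}.
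$$

Admissibility gives $h(|\psi|)\le h(u_p)$. The variables now separate, and (6) yields

$$
\mathfrak F_{V,f}(\varepsilon)\le C\sum_{|p|=\sigma}\Big(\pi^\sigma\varepsilon\int_{\mathbb R_+^p}h(u_p)\,dt\Big)\int_{S_p\cap V}|g_p|^2e^{-\varphi}\,d\lambda\le C\,\|g\|_V^2 .
$$

This completes the proof of Theorem 1. ∎

## 3. Complements

Throughout this section $\sigma\ge1$.

### The residue norm

Chan also writes the estimate as $\mathfrak F(\varepsilon)\le C\,\mathfrak F(0)$. This uses the following formula ([C, Theorem 4.1.2(2)], taken there from [C1] and [CC]).

**Proposition 3.** *Let $V$ be a chart, $\rho$ a Lipschitz function on $\overline V$, and $f\in\mathcal J_\sigma(\overline V)$ with $\operatorname{Res}f=(g_p)$. There is an entire function $E$ such that, for all $\varepsilon>0$,*

$$
\varepsilon\int_V\rho|f|^2e^{-\Phi}h(|\psi|)\,d\lambda=\sum_{|p|=\sigma}\frac{\pi^\sigma}{(\sigma-1)!\,\nu_p}\int_{S_p\cap V}\rho|g_p|^2e^{-\varphi}\,d\lambda+\varepsilon E(\varepsilon).
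$$

*In particular, $\mathfrak F_{V,f}$ extends to an entire function whose value at $0$ is $\|\operatorname{Res}f\|_V^2$.*

*Proof.* We compute the integral on the left, without its factor $\varepsilon$, modulo entire functions. Locally uniformly in $\varepsilon\in\mathbb C$,

$$
|h(v)|\lesssim v^{-\sigma+1/2},\qquad|h'(v)|\lesssim v^{-\sigma-1/2}.
$$

By (3), $u_q^{-b}$ is integrable on $\mathbb R_+^q$ when $b>|q|$. So we may discard any term whose integrand, with respect to $dt\,d\theta$, is entire in $\varepsilon$ and bounded locally uniformly in $\varepsilon$ by a multiple of

$$
u_q^{-b}\exp\Big(-\eta\sum_{j\notin q}t_j\Big),\qquad\text{with } b>|q|,\ \eta>0. \tag{9}
$$

Write $f$ as in (7), and put $F_p=g_p/z_p$ for $|p|\le\sigma$. Then $|f|^2e^{-\Phi}=\sum_{p,q}F_p\overline{F_q}\,e^{-\varphi}$. Since $M$ divides every $g_p$, there is $\eta>0$ with

$$
|F_pF_q|\,e^{-\varphi}\,d\lambda\lesssim\exp\Big(-\eta\sum_{j\notin p\cap q}t_j\Big)dt\,d\theta .
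$$

So all terms with $|p\cap q|<\sigma$ can be discarded. The remaining terms have $p=q$ and $|p|=\sigma$. In these we make two replacements.

- Replace $\rho e^{-\beta}$ by $(\rho e^{-\beta})\circ\mathrm{pr}_p$. The difference is $O(\sum_{j\in p}e^{-t_j/2})$, so the error is bounded by a sum of terms (9) with $q=p\setminus\{j\}$ and $b=\sigma-\frac12$.
- Replace $h(|\psi|)$ by $h(u_p)$. By the bound on $h'$, the difference is $O\big((1+\sum_{j\notin p}t_j)\,u_p^{-\sigma-1/2}\big)$. The error satisfies (9) with $q=p$, $b=\sigma+\frac12$ and a smaller $\eta$.

By Fubini's theorem and (3), what is left of the term $p$ is

$$
\frac{\pi^\sigma}{(\sigma-1)!\,\nu_p}\int_{S_p\cap V}\rho|g_p|^2e^{-\varphi}\,d\lambda\cdot\int_1^\infty(v-1)^{\sigma-1}h(v)\,dv .
$$

Since $(v-1)^{\sigma-1}=v^{\sigma-1}+O(v^{\sigma-2})$, (4) shows that the last integral is $1/\varepsilon$ plus an entire function. ∎

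### The optimal constant

**Theorem 4.** *Let $V$ be an admissible chart with $|B|\ge\sigma$. There is $r_*\in(0,1)$ such that, for every $0<r\le r_*$ and every $g\in\mathcal R_\sigma(\overline{rV})$, the extension (8) satisfies*
$$
\mathfrak F_{rV,f}(\varepsilon)\le\|g\|_{rV}^2\qquad\text{for all }\varepsilon>0 .
$$
*If $g\ne0$, no extension in $\mathcal J_\sigma(\overline{rV})$ satisfies this with a constant smaller than $1$.*

*Proof.* The last assertion follows from Proposition 3 by letting $\varepsilon\to0$.

Keep the functions $t_j,u,u_p$ of the chart $V$. Then $rV=\{t_j>T\text{ for all }j\}$, where $T=2\log(1/r)$. Put

$$
w=e^{-\beta},\qquad \tau_j=e^{-t_j/2},\qquad\delta_p=\sum_{j\in p}\tau_j,\qquad d\mu=h(u)\,e^{\beta-\varphi}\,d\lambda\ \text{ on }rV .
$$

The measure $\mu$ is rotation-invariant, each $F_p$ lies in $L^2(\mu)$, and

$$
\mathfrak F_{rV,f}(\varepsilon)\le\varepsilon\int\Big|\sum_{|p|=\sigma} F_p\Big|^2w\,d\mu .
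$$

As $w$ is smooth near $\overline V$, there is $\Lambda$ such that setting $z_j=0$ changes $w$ by at most $\Lambda\tau_j$ on $V$. In particular, $w\le w\circ\mathrm{pr}_p+\Lambda\delta_p$.

For $p\ne q$, choose $j\in p\setminus q$ and $l\in q\setminus p$. As a function of $z_j$, $F_p$ is a constant multiple of $1/z_j$, while $F_q$ is holomorphic. So $F_p\overline{F_q}$ has mean zero in $\theta_j$, and likewise in $\theta_l$. In $\int F_p\overline{F_q}\,w\,d\mu$ we may therefore replace $w$ by

$$
w-w|_{z_j=0}-w|_{z_l=0}+w|_{z_j=z_l=0},
$$

whose modulus is at most $2\Lambda\min(\tau_j,\tau_l)$. Hence

$$
\Big|\int F_p\overline{F_q}\,w\,d\mu\Big|\le\Lambda\int\big(\delta_p|F_p|^2+\delta_q|F_q|^2\big)\,d\mu .
$$

Let $K=2\binom{|B|}{\sigma}\Lambda/\inf_Vw$. Summing over $p$ and $q$, and then using $h(u)\le h(u_p)$, gives

$$
\begin{aligned}
\mathfrak F_{rV,f}(\varepsilon)&\le\varepsilon\sum_p\int|F_p|^2\,(w\circ\mathrm{pr}_p)\,(1+K\delta_p)\,d\mu\\
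&\le\sum_p\Big(\pi^\sigma\varepsilon\int_{(T,\infty)^p}h(u_p)\prod_{j\in p}(1+Ke^{-t_j/2})\,dt\Big)\int_{S_p\cap rV}|g_p|^2e^{-\varphi}\,d\lambda .
\end{aligned}
$$

Choose $r_*$ so that $2Kr\le T$ for all $r\le r_*$. For any decreasing function $\chi\ge0$ on $\mathbb R_+$,

$$
\int_T^\infty Ke^{-t/2}\chi(t)\,dt\le2Kr\,\chi(T)\le\int_0^T\chi(t)\,dt .
$$

Thus $\int_T^\infty(1+Ke^{-t/2})\chi\,dt\le\int_0^\infty\chi\,dt$. Applying this in each variable bounds the integral over $(T,\infty)^p$ by $\int_{\mathbb R_+^p}h(u_p)\,dt$. Now (6) finishes the proof. ∎

On compact Kähler manifolds, Chan [C1] proved an estimate with constant $1$ at $\varepsilon=1$ after a normalisation depending on the data, and conjectured that a universal normalisation suffices. Theorem 4 holds for all $\varepsilon$ at once. It is local and $r_*$ depends on the data, so it does not settle that conjecture.

### Data that are not snc

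The residue sequence for general neat analytic singularities follows by direct image, as in [C, §5.1]. Work locally on $X$ and take a log resolution $\varpi:\widetilde X\to X$. The weights $\varpi^*\psi$ and $\varpi^*\Phi-\log|\operatorname{Jac}\varpi|^2$ have the form (1). Theorem 1 applies to them directly, because we allowed negative $c_j$.

Change of variables, properness and $\varpi_*\mathcal O_{\widetilde X}=\mathcal O_X$ give $\mathcal J_\sigma=\varpi_*\widetilde{\mathcal J}_\sigma$. Left exactness of $\varpi_*$ then gives

$$
0\to\mathcal J_{\sigma-1}\to\mathcal J_\sigma\to\operatorname{im}\big(\varpi_*\widetilde{\operatorname{Res}}\big)\to0 .
$$

These sheaves are coherent by Grauert's theorem that proper direct images of coherent sheaves are coherent.

Finally, let $\rho$ be a smooth cut-off function on $X$. By Proposition 3 and a partition of unity on $\widetilde X$, the squared norm of $\widetilde{\operatorname{Res}}(\varpi^*f)$, weighted by $\varpi^*\rho$, equals
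$$\lim_{\varepsilon\to0^+}\varepsilon\int\rho|f|^2e^{-\Phi}h(|\psi|)\,d\lambda .$$
It is therefore independent of the resolution.
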